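\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\rH}{\widetilde{\mathrm{H}}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\GH}{\mathrm{GH}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\CV}{CV}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

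\title{The growth of the top weight cohomology of $\cM_{3,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of growth in $n$ of the top weight rational cohomology of $\cM_{3,n}$, or equivalently of the cohomology of the tropical moduli space $\Delta_{3,n}$. Its Euler characteristic is zero for $n\ge5$. Nevertheless, the top two Betti numbers of $\Delta_{3,n}$ lie between two positive multiples of $(n+1)!/\sqrt{\log n}$, and the remaining one is of smaller order. The logarithm comes from the failure of the $\Out(F_3)$-action on the cohomology of configuration spaces of graphs to factor through $\GL_3(\Z)$. We measure this failure using $p$-adic analytic groups.
\end{abstract}

\maketitle

\section{Introduction}

We first recall the setting. Let $\Delta_{g,n}$ be the moduli space of stable tropical curves of genus $g$ and volume $1$ with $n$ marked points. By \cite{cgp} there are isomorphisms
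\[
\rH^{i-1}(\Delta_{g,n};\Q)\cong W_0\Ho^i_c(\cM_{g,n};\Q),
\]
and the right side is dual to the top weight cohomology of $\cM_{g,n}$. A basic question is how large these groups are when $g$ is fixed and $n$ grows.

For $n\ge3$, their total dimension is $(n-2)!$ in genus $0$ and $(n-1)!/2$ in genus $1$; see \cite{cgp}. For $g\ge2$ it is $O((n+g-2)!)$. Chan--Faber--Galatius--Payne \cite{cfgp} showed that for $n>g+1$ the reduced Euler characteristic is
\[
\pm\frac{(g+n-2)!}{g!}\,B_g,
\]
where $B_g$ is a Bernoulli number. This settles the order of growth in even genus. In odd genus $g\ge3$ the formula returns zero. Bibby--Chan--Gadish--Yun \cite{bcgy} constructed a tropical Serre spectral sequence and used it to compute the cohomology of $\Delta_{3,n}$ for $n\le9$.

In this paper we find the order of growth in genus $3$. It is not the order $(n+1)!$ that the even genus formula suggests. The reduced cohomology of $\Delta_{3,n}$ lies in three degrees, and we write
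\[
b_i(n)=\dim\rH^{n+5-i}(\Delta_{3,n};\Q)=\dim W_0\Ho_c^{n+6-i}(\cM_{3,n};\Q),\qquad i=0,1,2.
\]

\begin{thm}\label{thm:main}
There is a constant $C$ such that, as $n\to\infty$,
\[
\Bigl(\frac1{48\sqrt{6\pi}}+o(1)\Bigr)\frac{(n+1)!}{\sqrt{\log n}}\ \le\ b_0(n)\ \le\ C\,\frac{(n+1)!}{\sqrt{\log n}}.
\]
Moreover $b_2(n)=O\bigl((n+1)!/(\log n)^{3/2}\bigr)$ and $b_1(n)\sim b_0(n)$. In particular, the top weight cohomology of $\cM_{3,n}$ has total dimension of exact order $(n+1)!/\sqrt{\log n}$.
\end{thm}

The upper bound passes to the top degree in every higher genus.

\begin{cor}\label{cor:higher}
For fixed $g\ge3$,
\[
\dim W_0\Ho_c^{3g-3+n}(\cM_{g,n};\Q)=O\bigl((n+g-2)!/\sqrt{\log n}\bigr).
\]
\end{cor}

\subsection{Calculations}
Table~\ref{table} lists the dimensions of the representations in \cite[Table 1]{bcgy}. The constant in our lower bound is about $0.0048$. We do not prove that the ratios in the last row converge, and we do not determine the order of $b_2(n)$. The order of growth in odd genus $g\ge5$ also remains open.

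\begin{table}[hbt]
\begin{tabular}{|c|r|r|r|r|r|}
\hline
$n$&5&6&7&8&9\\ \hline\hline
$b_0(n)$&16&94&651&5432&52299\\ \hline
$b_1(n)$&16&94&651&5433&52615\\ \hline
$b_2(n)$&0&0&0&1&316\\ \hline
$b_0(n)\sqrt{\log n}/(n+1)!$&0.0282&0.0250&0.0225&0.0216&0.0214\\ \hline
\end{tabular}
\medskip
\caption{Betti numbers of $\Delta_{3,n}$. They are not used in the proofs.}\label{table}
\end{table}

\subsection{Where the logarithm comes from}
By \cite{bcgy}, the number $b_0(n)$ is the dimension of the top cohomology of a small graph complex with coefficients in the $\Out(F_3)$-representation
\[
V_n=\Ho_c^n(\Conf_n(R);\Q),
\]
where $R$ is the rose with three petals. This representation has a filtration whose $k$-th quotient is a polynomial representation of $\GL_3(\Z)$ of degree $k$. Weighted by dimension, the degree $k$ is approximately normal, with mean and variance $3\log n$.

The quotients with $k$ odd contribute to the top degree, and those with $k$ even to the degree below. If the filtration split, then $b_0(n)$ would be at least $(1+o(1))(n+1)!/48$. Since it does not split, neighboring quotients can cancel. They can do so in only one direction, so a fixed share of the largest quotient must survive. This gives the lower bound.

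The upper bound says that the cancellation is as complete as this allows, up to a constant, and it has three steps. First, we degenerate $V_n$ to representations containing a tensor power $E^{\otimes m}$ of the single representation $E=V_3$, with $m$ of order $\log n$ (Section~\ref{sec:conf}). Second, a nonzero element of an Iwasawa algebra has kernel of relative dimension $O(m^{-1/2})$ on such a tensor power (Section~\ref{sec:tensor}). Third, the top cohomology of the graph complex is a torsion module over that Iwasawa algebra (Section~\ref{sec:rank}). For this we bound its normalized rank by $1/112$ using the Fano plane, and show that the rank is an integer multiple of $1/96$.

\subsection{Relationship with earlier work}
The representations $V_n$ are the bead representations of Turchin--Willwacher, who showed that they do not factor through $\GL_3(\Z)$ in general \cite{tw19} and related them to hairy graph complexes \cite{tw17}. They are studied further in \cite{pv,bcgy2,gh,powell,cw}. The closest earlier result on individual degrees is due to Gadish--Hainaut \cite{gh}, who found super-exponentially large subrepresentations of the cohomology of $\Delta_{2,n}$.

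The use of Iwasawa algebras to bound cohomology with large coefficients comes from the theory of arithmetic groups; see Calegari--Emerton \cite{ce}, Marshall \cite{marshall} and Fu \cite{fu}. The integrality of von Neumann dimensions for torsion-free $p$-adic analytic groups goes back to Farrell--Linnell \cite{fl}. Comparing several primes to control a denominator is Minkowski's device for bounding finite linear groups.

\subsection{What's new}
Theorem~\ref{thm:main} gives the order of growth in a genus where the Euler characteristic gives no information. Its proof needs neither the composition factors of $V_n$, which are unknown, nor any machine computation. The main new tools are Propositions~\ref{prop:factors} and~\ref{prop:tensor}. They reduce a question about all $n$ to a question about one linear group, and their proofs are not specific to genus $3$.

\section{The graph complex in genus three}\label{sec:graph}

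Write $F=F_3=\langle a,b,c\rangle$ and $H=\Ho^1(F;\Q)$. Representations are finite-dimensional, and they are rational unless another field is named. A representation of $\Aut(F)$ is \emph{algebraic} if it is a subquotient of a sum of tensor powers of $H$.

\subsection{The complex and its Euler characteristic}
For a representation $W$ of $\Out(F)$, the graph complex of \cite{tw17,bcgy} is
\[
\GC^p(W)=\bigoplus_{|E(G)|=p+1}\bigl(W\otimes\det E(G)\bigr)^{\Aut(G)}.
\]
Here $G$ runs over the four stable $2$-connected graphs of genus $3$:
\begin{itemize}
\item the \emph{banana}, with two vertices and four edges, which has $48$ automorphisms;
\item the triangle with two doubled edges, which has $8$;
\item the square with two opposite edges doubled, which has $16$;
\item the complete graph $K_4$, which has $24$.
\end{itemize}
Let $\GH^p(W)$ be its cohomology. Then $\GH^3(W)=0$ by \cite[Proposition A.3 and Example A.4]{bcgy}. Put
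\[
h(W)=\dim\GH^5(W),\qquad \chi(W)=\dim\GH^5(W)-\dim\GH^4(W).
\]
Since $\GC$ is exact, $\GH^5$ is right exact and $\chi$ is additive. In particular,
\begin{equation}\label{eq:quot}
h(W)\ge h(W')\ge\chi(W')\quad\text{for every quotient $W'$ of $W$.}
\end{equation}

Let $V_n'=\Ho_c^{n-1}(\Conf_n(R);\Q)$. The tropical Serre spectral sequence \cite[Theorem 1.1 and Example A.4]{bcgy} gives
\begin{equation}\label{eq:ss}
b_0(n)=h(V_n),\qquad b_2(n)=\dim\GH^4(V_n'),\qquad b_0(n)-b_1(n)+b_2(n)=\chi(V_n)-\chi(V_n').
\end{equation}

\begin{lem}\label{lem:chi}
There are constants $\alpha,\alpha'$ such that for all $k\ge1$,
\[
\chi(H^{\otimes k})=-\frac{(-3)^k}{24}+\alpha+\alpha'(-1)^k.
\]
\end{lem}

\begin{proof}
We compute the dimensions of the invariants by characters. The identity elements contribute $3^k(\frac1{48}-\frac18+\frac1{16}+\frac1{24})=0$. Exactly two automorphisms act on $H$ by $-1$. One reverses all four edges of the banana, and it permutes the edges trivially. The other is the reflection of the square that reverses the four doubled edges and exchanges the two single ones, so it permutes the edges oddly. Together they contribute $(-3)^k(\frac1{48}-\frac1{16})$. Every other automorphism has trace $0$ or $\pm1$ on $H$.
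\end{proof}

\subsection{The top cohomology}
Let $\CV_3^{(2)}$ be the locus of $2$-connected graphs in Outer Space. Its cells are indexed by \emph{marked} graphs, that is, graphs with a homotopy class of homotopy equivalences from $R$. A cell is oriented by ordering the edges. Let $D$ be the abelian group generated by the oriented $5$-cells, modulo the coboundaries of the $4$-cells. It is a finitely presented $\Z[\Out(F)]$-module. Identifying invariants and coinvariants of finite groups gives
\begin{equation}\label{eq:D}
\GH^5(W)\cong(D\otimes W)_{\Out(F)}.
\end{equation}

For a marked banana $B$, let $\iota_B\in\Out(F)$ be the involution that reverses its four edges. It acts on $H$ by $-1$. Let $[B]\in\Ho_1(F;\F_2)$ be the sum of the four edges. We regard $[B]$ as a point of the Fano plane $\Ho_1(F;\F_2)\setminus\{0\}$.

A marked $K_4$ has three pairs of opposite edges, and contracting a pair gives a marked banana. We say that the $K_4$ \emph{lies over} these three bananas. Their points are the three $4$-cycles of $K_4$, which sum to zero. So each marked $K_4$ determines a line in the Fano plane.

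\begin{lem}\label{lem:D}
The group $D$ is generated by the marked graphs of type $K_4$. For each marked banana $B$ there is an element $z_B\in D$, defined up to sign, such that
\[
(1+\iota_B)K=\pm z_B
\]
for every $K$ of type $K_4$ over $B$. Each of the three lines through $[B]$ is the line of such a $K$.
\end{lem}

\begin{proof}
Number the three ways of dividing the edges of $B$ into two pairs. Let $T_{ij}$ be obtained by splitting the left vertex according to the $i$-th division and the right vertex according to the $j$-th. Order the edges of $T_{ij}$ by listing the new left edge, the new right edge, and then the edges of $B$. The graph $T_{ij}$ is a $K_4$ if $i\ne j$, and a square with two doubled edges if $i=j$. Every $5$-cell arises in this way.

The $4$-cells obtained by splitting one vertex give the relations $\sum_iT_{ij}=\sum_jT_{ij}=0$. These express $T_{ii}$ in terms of graphs of type $K_4$. They also give
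\[
T_{12}-T_{21}=T_{23}-T_{32}=T_{31}-T_{13},
\]
and we call this element $z_B$. Since $\iota_B$ exchanges the two new edges, $\iota_BT_{ij}=-T_{ji}$. Finally, for $\{i,j,k\}=\{1,2,3\}$, the line of $T_{ij}$ consists of $[B]$ and the two pairs of the $k$-th division.
\end{proof}

\section{Configuration spaces of the rose}\label{sec:conf}

\subsection{Two descriptions}
If $A$ is a cocommutative Hopf algebra, then $\Aut(F)$ acts on $A^{\otimes3}$ by the formulas that describe its action on $\Hom(F,G)=G^3$ for a group $G$. Let $L$ be the free Lie algebra on $v_1,\dots,v_n$, and let $T$ be its enveloping algebra. Let $U_n\subset T^{\otimes3}$ be the multilinear part, that is, the part of degree one in each $v_i$. It has dimension $(n+2)!/2$.

We use the computation of Hochschild--Pirashvili homology for a wedge of circles \cite{tw19,pv}, together with its translation to configuration spaces \cite{gh}. Let $*$ be the vertex of $R$. Then $\Ho_c^*(\Conf_n(R\setminus *);\Q)$ is $U_n$, placed in degree $n$. Also, $V_n$ and $V_n'$ are the multilinear parts of
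\[
\Ho_0(L;T^{\otimes3})\quad\text{and}\quad\Ho_1(L;T^{\otimes3})
\]
respectively, where $L$ acts by the diagonal adjoint action. These identifications are $\Aut(F)$-equivariant. We ignore the action of $S_n$.

The Poincar\'e--Birkhoff--Witt filtration on $T^{\otimes3}$ is preserved by $\Aut(F)$, and its $k$-th quotient is $\operatorname{Sym}^k(H\otimes L)$. It induces increasing filtrations on $U_n$, $V_n$ and $V_n'$ with algebraic quotients. Define integers $e_{n,k}$ by
\begin{equation}\label{eq:e}
\sum_ke_{n,k}x^k=(x-1)\,x\,(x+1)\cdots(x+n-2).
\end{equation}

\begin{lem}\label{lem:gr}
In the Grothendieck group, $[\gr_kV_n]-[\gr_kV_n']=e_{n,k}[H^{\otimes k}]$. Also $\gr_nV_n=H^{\otimes n}$.
\end{lem}

\begin{proof}
The filtration of $T^{\otimes3}$ splits $L$-equivariantly, so passing to $\gr$ commutes with $\Ho_*(L;-)$. The homology of an $L$-module $Y$ is computed by the two-term complex $\bigoplus_iv_i\otimes Y\to Y$. Now $\gr_kU_n$ is a sum of $c(n,k)$ copies of $H^{\otimes k}$, where $\sum_kc(n,k)x^k=x(x+1)\cdots(x+n-1)$. So for $Y=\operatorname{Sym}^k(H\otimes L)$, the multilinear parts of the two terms consist of $n\,c(n-1,k)$ and $c(n,k)$ copies of $H^{\otimes k}$. Both claims follow.
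\end{proof}

The second description comes from projecting to the last point. Let $F$ act on $U_{n-1}$ through inner automorphisms.

\begin{lem}\label{lem:forget}
There are $\Aut(F)$-equivariant isomorphisms
\[
V_n\cong\Ho^1(F;U_{n-1}),\qquad V_n'\cong\Ho^0(F;U_{n-1}).
\]
\end{lem}

\begin{proof}
Let $\pi\colon\Conf_n(R)\to R$ be the last coordinate. The stalk of the $q$-th direct image with compact supports at $x$ is $\Ho^q_c(\Conf_{n-1}(R\setminus x);\Q)$. This is the reduced cohomology of the $(n-1)$-st smash power of $(R,x)$ modulo the fat diagonal, so it is a homotopy functor of the pointed graph $(R,x)$.

If $Z\subset R$ is a closed tree, then collapsing $Z$ gives pointed homotopy equivalences $(R,x)\to(R/Z,Z)$ for all $x\in Z$ at once. This trivializes the direct image over $Z$. Hence the direct image is a local system with fiber $U_{n-1}$ if $q=n-1$, and is zero otherwise. Its monodromy drags the base point around a loop, so it acts by inner automorphisms. The Leray spectral sequence gives the isomorphisms. It is natural for pointed homotopy equivalences of $R$, which act on $R^n$ preserving the fat diagonal.
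\end{proof}

\subsection{Finding tensor powers}

\begin{prop}\label{prop:factors}
Let $E$ be a nonzero subquotient of the $\Aut(F)$-representation $U_r$. There is $\varepsilon>0$ such that each $U_n$ has an $\Aut(F)$-invariant filtration with associated graded
\[
\bigoplus_jE^{\otimes m_j}\otimes W_j,
\]
where the $W_j$ are algebraic, and the summands with $m_j<\varepsilon\log n$ have total dimension $O(n^{-\varepsilon}\dim U_n)$.
\end{prop}

\begin{proof}
Write $n=s+t$ with $t=\lceil n/2\rceil$. Let $T''\subset T$ be the subalgebra generated by $v_1,\dots,v_s$. Let $T'$ be the enveloping algebra of the Lie ideal generated by the other $t$ letters. By Lazard elimination \cite[Chapter 0]{reut}, this ideal is free on the elements
\[
\ad v_{i_1}\cdots\ad v_{i_l}(v_j),\qquad l\ge0,\quad i_1,\dots,i_l\le s<j,
\]
and multiplication $T'\otimes T''\to T$ is bijective.

Filter $T$ by the subspaces $T'\cdot T''_{\le k}$, where $k$ bounds the word length. This is a Hopf algebra filtration. Since $[v_i,T']\subset T'$, its associated graded is the tensor product Hopf algebra $T'\otimes T''$. So $\gr T^{\otimes3}=T'^{\otimes3}\otimes T''^{\otimes3}$, with the diagonal action of $\Aut(F)$.

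In the multilinear part, $k$ of the first $s$ letters lie in $T''^{\otimes 3}$. The other $s-k$ are distributed in ordered lists among $t$ generators of $T'$. Writing $x^{\overline k}=x(x+1)\cdots(x+k-1)$, we obtain
\[
\gr U_n\cong U_t\otimes\bigoplus_{k=0}^sU_k^{\oplus\binom sk t^{\overline{s-k}}}.
\]
Since $\dim U_k=3^{\overline k}$, the copies of $U_r$ make up a fraction
\[
\binom sr\frac{3^{\overline r}\;t^{\overline{s-r}}}{(t+3)^{\overline s}}
\]
of the dimension of the second factor. This tends to $\binom{r+2}2/2^{r+3}>0$ as $n\to\infty$.

Refine the filtration on the second factor as follows. On $U_k$ with $k\ne r$, use the Poincar\'e--Birkhoff--Witt filtration. On $U_r$, use a filtration with one quotient equal to $E$ and the others algebraic. Then there are $\delta>0$ and $n_0$ such that, for $n\ge n_0$, the second factor becomes a sum of algebraic representations and copies of $E$, with the latter making up a fraction at least $\delta$ of the dimension.

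Now repeat the construction on $U_t$. After $\log_2n-O(1)$ steps we reach some $U_k$ with $k<n_0$, which we filter with algebraic quotients. Expand the resulting tensor product, and choose a summand with probability proportional to its dimension. Each step contributes a factor $E$ independently, with probability at least $\delta$. The Chernoff bound finishes the proof.
\end{proof}

\section{Kernels on tensor powers}\label{sec:tensor}

Let $p$ be an odd prime and let $G\subset\SL_d(\Z_p)$ be an infinite closed subgroup. Write $G_k$ for the kernel of reduction modulo $p^k$. Let $\mathcal O$ be $\Z_p$ or $\F_p$, with fraction field $\mathcal K$. The group $G$ has an open uniform subgroup $G'$, and $\mathcal O[[G']]$ is a Noetherian domain \cite{ddms}. For a finitely generated $\mathcal O[[G]]$-module $M$, let $\rk M$ be its rank over $\mathcal O[[G']]$ divided by $[G:G']$. Harris's theorem, in the form \cite[Theorem 2.1]{blls}, says that
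\begin{equation}\label{eq:harris}
\dim_{\mathcal K}(\mathcal K\otimes_{\mathcal O} M_{G_k})=\bigl(\rk M+O(p^{-k})\bigr)[G:G_k].
\end{equation}
The next proposition converts such estimates into estimates for tensor powers.

\begin{prop}\label{prop:tensor}
Let $E=\Q_p^d$. Fix finitely many elements of $\Z_p[[G]]$, and for a continuous representation $Y$ of $G$ over $\Q_p$ or $\F_p$, let $\kappa(Y)$ be the dimension of their common kernel on $Y$. Suppose that for some $c>0$,
\[
\kappa(\F_p[G/G_k])=O\bigl(p^{-ck}[G:G_k]\bigr).
\]
Then there is a constant $C$ such that for all $m\ge1$ and all continuous $\Q_p$-representations $W$ of $G$,
\[
\kappa(E^{\otimes m}\otimes W)\le C\,m^{-c/2}\dim(E^{\otimes m}\otimes W).
\]
\end{prop}

\begin{proof}
The function $\kappa$ is monotone under inclusions and subadditive in short exact sequences. It does not decrease when we reduce an invariant lattice modulo $p$. Below, implied constants are independent of $W$.

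Let $P_N$ be the space of polynomials of degree at most $N$ in the entries of a $d\times d$ matrix, with $G$ acting by right translation. We first claim that
\begin{equation}\label{eq:PN}
\kappa(P_N\otimes W)=O(N^{d^2-c}\dim W).
\end{equation}
The polynomials in $P_N$ that are $\Z_p$-valued on $\GL_d(\Z_p)$ form an invariant lattice. Its reduction $\overline P_N$ is a space of $\F_p$-valued functions on $\GL_d(\Z_p)$. Let $\overline W$ be the reduction of an invariant lattice in $W$.

Choose the least $k\ge1$ with $p^k\ge N$, and let $A$ be the algebra of $\F_p$-valued functions on $\GL_d(\Z/p^k)$. The functions $\binom xi$ with $i<p^k$ span the $\F_p$-valued functions on $\Z/p^k$, so $A\subset\overline P_{d^2p^k}$. Hence
\[
Y=(A\cdot\overline P_N)\otimes\overline W
\]
contains $\overline P_N\otimes\overline W$ and has dimension $O(N^{d^2}\dim W)$. It is a $G$-equivariant $A$-module, and $G/G_k$ acts freely on $\GL_d(\Z/p^k)$. So $Y$ is induced from $G_k$. As $G_k$ is a pro-$p$ group, $Y$ has a filtration all of whose quotients are $\F_p[G/G_k]$. Therefore $\kappa(Y)=O(p^{-ck}\dim Y)$, which proves \eqref{eq:PN}.

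For a partition $\mu$ with at most $d$ rows, let $S_\mu$ be the corresponding Schur functor of $E$. Then $P_N=\bigoplus_{|\mu|\le N}S_\mu^{\oplus\dim S_\mu}$. Adding a column of height $d$ to $\mu$ does not change $S_\mu$ as a representation of $G$. Each $\mu\vdash m$ with $\mu_1-\mu_d<N$ gives $N$ partitions of size at most $2dN$, by removing all its columns of height $d$ and then adding between $0$ and $N-1$ such columns. Different $\mu\vdash m$ give different partitions. So \eqref{eq:PN} implies
\begin{equation}\label{eq:ball}
\sum_{\mu\vdash m,\ \mu_1-\mu_d<N}\dim S_\mu\cdot\kappa(S_\mu\otimes W)=O(N^{d^2-1-c}\dim W).
\end{equation}

Put $l_i=\mu_i+d-i$. By Schur--Weyl duality, the multiplicity of $S_\mu$ in $E^{\otimes m}$ is
\[
f^\mu=\frac{m!}{l_1!\cdots l_d!}\prod_{i<j}(l_i-l_j),
\]
and the last product is a constant multiple of $\dim S_\mu$. We have $\sum l_i=m+d(d-1)/2$. The usual Gaussian bound for multinomial coefficients therefore gives, for some $\eta>0$,
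\[
f^\mu=O\Bigl(d^m\,m^{-(d^2-1)/2}\,e^{-\eta(\mu_1-\mu_d)^2/m}\dim S_\mu\Bigr).
\]
Group the $\mu$ according to the integer $j\ge1$ with $(j-1)\sqrt m\le\mu_1-\mu_d<j\sqrt m$, and apply \eqref{eq:ball} to each group. This bounds $\kappa(E^{\otimes m}\otimes W)$ by a constant times
\[
d^m\,m^{-(d^2-1)/2}\dim W\sum_{j\ge1}e^{-\eta(j-1)^2}(j\sqrt m)^{d^2-1-c}=O(m^{-c/2}d^m\dim W).\qedhere
\]
\end{proof}

As a first application we bound the lower row of the spectral sequence.

\begin{cor}\label{cor:row}
We have $\dim V_n'=O\bigl((n+1)!/(\log n)^{3/2}\bigr)$.
\end{cor}

\begin{proof}
Take $E=U_2$. Inner automorphisms act trivially on the two graded pieces of $E$. So $a,b,c$ act as $1+N_a$, $1+N_b$, $1+N_c$, where all products of the $N$'s vanish. Up to sign, these three operators send $v_1\otimes v_2\otimes1$ to
\[
1\otimes[v_1,v_2]\otimes1,\qquad[v_1,v_2]\otimes1\otimes1,\qquad0.
\]
By this computation and its cyclic permutations, they are linearly independent. Hence the closure $G$ of the image of $F$ in $\SL(E\otimes\Q_p)$ is isomorphic to $\Z_p^3$, and $[G:G_k]$ has order of magnitude $p^{3k}$.

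Let $\kappa(Y)=\dim\Ho^0(F;Y)$, the dimension of the common kernel of $a-1$, $b-1$ and $c-1$. Since $\kappa(\F_p[G/G_k])=1$, Proposition~\ref{prop:tensor} applies with exponent $3$. By Lemma~\ref{lem:forget} and Proposition~\ref{prop:factors},
\[
\dim V_n'=\kappa(U_{n-1})\le\sum_j\kappa(E^{\otimes m_j}\otimes W_j)=O\bigl(((\log n)^{-3/2}+n^{-\varepsilon})\dim U_{n-1}\bigr).\qedhere
\]
\end{proof}

\section{The top cohomology is a torsion module}\label{sec:rank}

From now on $E=V_3$. It is a quotient of $U_3$, and it has an invariant lattice coming from integral cohomology. Let $\Gamma\subset\GL_d(\Z)$ be the image of $\Out(F)$ in $\GL(E)$. The graded pieces of $E$ are algebraic, and one of them is $H^{\otimes3}$. So the action on $H$ gives a surjection $\Gamma\to\GL_3(\Z)$ with unipotent kernel. Let $M$ be the module of coinvariants of $D$ under the kernel of $\Out(F)\to\Gamma$. It is a finitely presented $\Z\Gamma$-module.

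\begin{lem}\label{lem:inv}
If a marked $K_4$ lies over two distinct bananas $B$ and $B'$, then the image of $\iota_B\iota_{B'}$ in $\Gamma$ is unipotent of infinite order.
\end{lem}

\begin{proof}
The product acts trivially on $H$, so it is unipotent. It remains to show that $\iota_B$ and $\iota_{B'}$ act differently on $E$. Number the vertices $0,1,2,3$, and let $a,b,c$ be the loops $0120$, $0230$, $0310$.

Contract the edges $01$ and $23$. The remaining edges $x_1=12$, $x_2=02$, $x_3=03$, $x_4=13$ form a banana, in which $a=x_1x_2^{-1}$, $b=x_2x_3^{-1}$ and $c=x_3x_4^{-1}$. Reversing these edges and returning to the base point along $x_2$ gives the automorphism
\[
\iota\colon(a,b,c)\mapsto(a^{-1},\,b^{-1},\,bc^{-1}b^{-1}).
\]
The other two involutions are obtained by permuting $a,b,c$ cyclically. So it suffices to compare $\iota$ with
\[
\iota'\colon(a,b,c)\mapsto(ca^{-1}c^{-1},\,b^{-1},\,c^{-1}).
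\]
Evaluating a word in $a,b,c$ in the Hopf algebra $T$ gives a map $T^{\otimes3}\to T/[T,T]$, which factors through $\Ho_0(L;T^{\otimes3})$. On $v_1\otimes v_2\otimes v_3$, the word $\iota(ab)=a^{-1}b^{-1}$ takes the value $0$. The word $\iota'(ab)=ca^{-1}c^{-1}b^{-1}$ takes the value $[v_3,v_1]v_2$, which is nonzero in $T/[T,T]$.
\end{proof}

We use the following facts about von Neumann dimension; see \cite{luck}. For a subgroup $\Gamma'\subset\Gamma$ of finite index, let $\cU(\Gamma')$ be the algebra of operators affiliated to its group von Neumann algebra, and put
\[
\beta(\Gamma')=\dim_{\cU(\Gamma')}\bigl(\cU(\Gamma')\otimes_{\Z\Gamma'}M\bigr).
\]
Then $\beta(\Gamma')=[\Gamma:\Gamma']\,\beta(\Gamma)$. A module with $r$ generators has dimension at most $r$. If $u\in\Gamma'$ has infinite order, then $1-u$ is invertible in $\cU(\Gamma')$. Finally, L\"uck's approximation theorem \cite{luck94} says that
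\begin{equation}\label{eq:luck}
\beta(\Gamma')=\lim_{k\to\infty}\frac{\dim_\Q(\Q\otimes M_{\Gamma'_k})}{[\Gamma':\Gamma'_k]},
\end{equation}
where $\Gamma_k'$ is the kernel of $\Gamma'\to\GL_d(\Z/p^k)$, for any prime $p$.

\begin{lem}\label{lem:fano}
We have $\beta(\Gamma)\le1/112$.
\end{lem}

\begin{proof}
Let $\Gamma'$ be the kernel of $\Gamma\to\GL_3(\Z/4)$, and let $q$ be its index. The group $\Out(F)$ acts transitively on marked bananas, and the stabilizer, of order $48$, injects into $\GL_3(\Z/4)$. So the preimage of $\Gamma'$ has $q/48$ orbits of marked bananas. The point $[B]$ is constant on each orbit, and the orbits are divided equally among the seven points of the Fano plane.

Fix three non-collinear points. Let $\overline M$ be the quotient of $\cU(\Gamma')\otimes_{\Z\Gamma'}M$ by the $z_B$ for which $[B]$ is one of these points. The submodule we divide by has $\frac37\cdot\frac q{48}=\frac q{112}$ generators. So it suffices to prove that $\overline M=0$.

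Let $K$ be a marked $K_4$ lying over $B_1,B_2,B_3$, with involutions $\iota_1,\iota_2,\iota_3$. Put $K'=\iota_1K$ and $u_i=\iota_i\iota_1\in\Gamma'$. By Lemma~\ref{lem:D},
\[
\pm z_{B_i}=K+u_iK'\qquad(i=1,2,3).
\]
By Lemma~\ref{lem:inv}, the element $u_i-u_j$ is invertible in $\cU(\Gamma')$ for $i\ne j$. Hence if two of the $z_{B_i}$ vanish in $\overline M$, then so do $K'$, $K$ and the third.

Call a point of the Fano plane \emph{null} if $z_B=0$ in $\overline M$ for every $B$ with that point. Suppose that two points of a line are null, and let $[B]$ be the third. By Lemma~\ref{lem:D} there is a $K$ over $B$ with this line, so $z_B=0$. Thus the third point is null too. Starting from three non-collinear points, we find that all seven are null. So every $K$ vanishes in $\overline M$, and these elements generate it.
\end{proof}

For $p\in\{5,11\}$, let $\Gamma(p)\subset\Gamma$ be the preimage of the upper unitriangular subgroup of $\GL_3(\F_p)$, and let $G(p)$ be its closure in $\GL_d(\Z_p)$. The field $\Q_p$ has no primitive cube root of unity, so $\GL_3(\Z_p)$ acts faithfully on $H^{\otimes3}\otimes\Q_p$. Hence $\Gamma(p)\to\GL_3(\Z)$ extends to a continuous homomorphism $G(p)\to\GL_3(\Z_p)$ with unipotent kernel. In particular, algebraic representations extend continuously to $G(p)$.

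\begin{prop}\label{prop:torsion}
For $p\in\{5,11\}$, the module $\widehat M=\Z_p[[G(p)]]\otimes_{\Z\Gamma(p)}M$ has rank zero.
\end{prop}

\begin{proof}
The image of $G(p)$ in $\GL_3(\Z_p)$ is a pro-$p$ group. It is torsion-free, since an element of order $p$ would need $p-1\le3$. The unipotent kernel is also pro-$p$ and torsion-free. So $G(p)$ is a torsion-free analytic pro-$p$ group; in particular it lies in $\SL_d(\Z_p)$. By theorems of Lazard, Serre \cite{serre} and Brumer \cite{brumer}, its Iwasawa algebra is a Noetherian local ring of finite global dimension. Thus $\widehat M$ has a finite free resolution, and $\rk\widehat M$ is an integer.

Comparing \eqref{eq:harris} with \eqref{eq:luck} gives
\[
\rk\widehat M=\beta(\Gamma(p))=2(p^2-1)(p^3-1)\,\beta(\Gamma).
\]
The coefficient is $2^6\cdot3\cdot31$ for $p=5$, and $2^5\cdot3\cdot5^2\cdot7\cdot19$ for $p=11$. Their greatest common divisor is $96$, so $96\,\beta(\Gamma)$ is an integer. By Lemma~\ref{lem:fano} it is less than $1$. Hence $\beta(\Gamma)=0$.
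\end{proof}

\begin{cor}\label{cor:h}
There is a constant $C$ such that for all $m\ge1$ and all algebraic $W$,
\[
h(E^{\otimes m}\otimes W)\le C\,m^{-1/2}\dim(E^{\otimes m}\otimes W).
\]
\end{cor}

\begin{proof}
Take $p=5$, and let $G\subset G(5)$ be an open uniform subgroup. By Proposition~\ref{prop:torsion}, $\widehat M$ is generated over $\Z_p[[G]]$ by finitely many elements, which are killed by nonzero elements $\lambda_1,\dots,\lambda_r$ respectively. Let $Y=E^{\otimes m}\otimes W\otimes\Q_p$. By \eqref{eq:D},
\[
h(E^{\otimes m}\otimes W)=\dim\Hom_\Gamma(M,Y^*)\le\dim\Hom_{\Z_p[[G]]}(\widehat M,Y^*)\le\sum_i\dim\ker(\lambda_i\mid Y^*).
\]
Dividing $\lambda_i$ by a power of $p$ does not change the last kernel, so we may assume that $\lambda_i$ is nonzero modulo $p$. Then $\F_p[[G]]/\lambda_i\F_p[[G]]$ has rank zero. By \eqref{eq:harris}, the cokernel of $\lambda_i$ on $\F_p[G/G_k]$, and hence also its kernel, has dimension $O(p^{-k}[G:G_k])$. Now apply Proposition~\ref{prop:tensor} to the representation $E^*$, with $c=1$.
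\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The upper bounds}
The functor $Y\mapsto\GH^5(\Ho^1(F;Y))$ on representations of $\Aut(F)$ is right exact, because $F$ is free. So its dimension is subadditive in filtrations. If inner automorphisms act trivially on $Y$, then $\Ho^1(F;Y)=H\otimes Y$. Apply Proposition~\ref{prop:factors} to $U_{n-1}$ with $E=V_3$. By \eqref{eq:ss}, Lemma~\ref{lem:forget} and Corollary~\ref{cor:h},
\[
b_0(n)\le\sum_jh(E^{\otimes m_j}\otimes W_j\otimes H)=O\bigl(((\log n)^{-1/2}+n^{-\varepsilon})\dim U_{n-1}\bigr)=O\Bigl(\frac{(n+1)!}{\sqrt{\log n}}\Bigr).
\]
By \eqref{eq:ss} and Corollary~\ref{cor:row}, we also have $b_2(n)\le\dim V_n'=O((n+1)!/(\log n)^{3/2})$.

\subsection{The lower bound}
Let $n\ge5$ and let $l$ be a positive odd integer. Apply \eqref{eq:quot} to the quotient of $V_n$ whose graded pieces are the $\gr_kV_n$ with $k\ge l$. By Lemma~\ref{lem:gr},
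\[
b_0(n)\ge\sum_{k\ge l}\chi(\gr_kV_n)=\sum_{k\ge l}e_{n,k}\,\chi(H^{\otimes k})+O(\dim V_n').
\]
We have $\sum_k|e_{n,k}|\le2(n-1)!$ by \eqref{eq:e}. So Lemma~\ref{lem:chi} and Corollary~\ref{cor:row} give
\begin{equation}\label{eq:lower}
b_0(n)\ge\frac1{24}\sum_{k\ge l}(-1)^{k-l}3^ke_{n,k}+O\Bigl(\frac{(n+1)!}{(\log n)^{3/2}}\Bigr).
\end{equation}

Define
\[
Q(z)=\sum_kq_kz^k=\prod_{\substack{0\le i\le n-2\\ i\ne3}}(3z+i),\qquad\text{so that}\quad Q(1)=\frac{(n+1)!}{12}.
\]
By \eqref{eq:e}, we have $\sum_k3^ke_{n,k}z^k=(1+z)(9z-3)Q(z)$. Because of the factor $1+z$, the alternating sum in \eqref{eq:lower} telescopes to $9q_{l-2}-3q_{l-1}$.

The numbers $q_k/Q(1)$ give the distribution of a sum of independent Bernoulli variables with success probabilities $3/(3+i)$. Its variance is asymptotic to $3\log n$. Choose $l$ odd and within distance $1$ of its mean. By the local limit theorem for such sums \cite{bender}, both $q_{l-2}$ and $q_{l-1}$ are asymptotic to $Q(1)/\sqrt{6\pi\log n}$. Therefore
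\[
b_0(n)\ge(1+o(1))\cdot\frac{6}{24}\cdot\frac{(n+1)!}{12\sqrt{6\pi\log n}}=(1+o(1))\frac{(n+1)!}{48\sqrt{6\pi\log n}}.
\]

Finally, for $n\ge5$ the polynomial \eqref{eq:e} vanishes at $x=-3,-1,0,1$. So Lemmas~\ref{lem:chi} and~\ref{lem:gr} give $\chi(V_n)=\chi(V_n')$, in agreement with \cite{cfgp}. By \eqref{eq:ss}, $b_1(n)=b_0(n)+b_2(n)\sim b_0(n)$. This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Higher genus}

\begin{proof}[Proof of Corollary~\ref{cor:higher}]
Let $A_{g,n}=\rH^{3g-4+n}(\Delta_{g,n};\Q)$. From the cellular cochain complex \cite{cgp}, this is the span of the connected trivalent graphs of genus $g$ with $n$ labeled legs, oriented by an ordering of the edges, modulo graphs with loops and the IHX relation. Joining the last two legs at a new trivalent vertex, which carries a new last leg, defines a map $A_{g-1,n+1}\to A_{g,n}$. We claim that it is surjective for $g\ge4$ and $n\ge1$.

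A graph lies in the image if the vertex $v$ carrying its last leg is on a cycle. Otherwise, take a shortest path from $v$ to a cycle and apply the IHX relation to its last edge. In the other two terms, both ends of that edge lie on a cycle, so $v$ is closer to a cycle. The claim follows by induction on this distance. Hence $\dim A_{g,n}\le b_0(n+g-3)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{rmk}
Inequality \eqref{eq:quot} uses that the graph complex of genus $3$ has cohomology in only two degrees. This is the step of the lower bound that does not carry over to odd genus $g\ge5$.
\end{rmk}

\end{document}
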